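\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cel}{\operatorname{c}}
\newcommand{\inte}{\operatorname{int}}

\title[Maximal resolvability]
{Regular countably compact spaces are maximally resolvable}
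\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space $X$ is \textbf{$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense subsets.
This requires $\kappa \le \Delta(X)$, where $\Delta(X)$ is the least size of a non-empty open set,
and $X$ is \textbf{maximally resolvable} if it is $\Delta(X)$-resolvable. Compact Hausdorff spaces
are maximally resolvable. For regular countably compact spaces that are crowded, i.e.\ without
isolated points, Pytkeev obtained $\omega_1$ disjoint dense sets. Juh\'asz, Soukup and
Szentmikl\'ossy asked in 2007 whether $\omega_1$ can be raised to $\mathfrak{c}$, or all the way to
$\Delta(X)$. We answer both questions affirmatively, in ZFC.

\smallskip

THEOREM A. Every regular countably compact space is maximally resolvable.

\smallskip

THEOREM B. Every crowded regular countably compact space is $\mathfrak{c}$-resolvable.

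\smallskip

\noindent In both theorems regularity may be weakened to $\pi$-regularity.
\end{abstract}

\maketitle

\section{Introduction}

We work in ZFC, and by a space we mean a non-empty crowded Hausdorff space. Nothing is lost by
excluding isolated points, since Theorem A is trivial in their presence. We write $\tau^+(X)$ for
the family of non-empty open subsets of $X$ and $\cel(X)$ for the cellularity of $X$. The space $X$
is \textbf{$\pi$-regular} if each member of $\tau^+(X)$ includes the closure of another one. A set is
\textbf{somewhere dense} if it is not nowhere dense.

\begin{definition}
A space $X$ is \textbf{$\kappa$-resolvable} if it has $\kappa$ pairwise disjoint dense subsets. It is
\textbf{maximally resolvable} if it is $\Delta(X)$-resolvable, where
$\Delta(X) = \min\{|U| : U \in \tau^+(X)\}$.
\end{definition}

These notions go back to Hewitt \cite{H} and Ceder \cite{Ce}, who showed that compact spaces are,
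respectively, $2$-resolvable and maximally resolvable. Comfort and Garc\'{\i}a-Ferreira \cite{CG}
proved that regular countably compact spaces are $\omega$-resolvable. Pytkeev \cite{Py} raised
$\omega$ to $\omega_1$. Juh\'asz, Soukup and Szentmikl\'ossy extended his theorem to $\pi$-regular
spaces, and asked in \cite[Problem 3.7]{JSSz1} whether regular countably compact spaces are
$\mathfrak{c}$-resolvable, and whether they are maximally resolvable.

Both questions had partial answers. Van Mill \cite{vM} obtained $\mathfrak{c}$-resolvability for
pseudocompact CCC spaces. By \cite{JSSz3}, a $\pi$-regular feebly compact space $X$ is
$\mathfrak{c}$-resolvable if $\cel(X) < \mathfrak{c}^{+\omega}$, and it is consistent that no bound on
$\cel(X)$ is needed. Lipin \cite{L1} proved that a $\pi$-regular countably compact space $X$ is
maximally resolvable if $|X| = \Delta(X)$ has countable cofinality.

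The problem is closely tied to the nowhere constant maps studied in \cite{JSSz4}, see also
\cite{JvM}. Suppose that a $\pi$-regular countably compact space has a continuous real function
that is constant on no non-empty open set. Then the image of each non-empty open set includes a
Cantor set, so a partition of $\mathbb{R}$ into $\mathfrak{c}$ Bernstein sets pulls back to
$\mathfrak{c}$ disjoint dense sets. This method cannot give more than $\mathfrak{c}$ sets. Moreover, by
\cite[Section 5]{JSSz4} even the compact space $\omega^*$ has no such function. We shall use ordinal
valued functions instead, which record when a point enters an increasing chain of closed sets.
Stationary sets take over the role of Bernstein sets, and no cardinal exponentiation enters the
argument.

Section \ref{sc:color} shows how to combine many such chains into a single coloring. Section
\ref{sc:shrink} produces suitable chains in spaces whose small subsets are nowhere dense. This is the
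main step, and it is there that singular cardinals of uncountable cofinality are overcome. Section
\ref{sc:small} deals with spaces that have many small somewhere dense sets, and Section \ref{sc:main}
puts the two cases together. The only non-elementary result we use is Solovay's theorem that every
stationary subset of an uncountable regular cardinal $\mu$ splits into $\mu$ stationary sets, see
\cite[Theorem 8.10]{Je}.

We close the introduction with some standard tools. The first is due to El'kin, see
\cite[Lemma 1.1]{JSSz1}.

\begin{proposition}\label{pr:elkin}
If every $U \in \tau^+(X)$ includes a non-empty $\kappa$-resolvable subspace then $X$ is
$\kappa$-resolvable.
\end{proposition}

\begin{proof}
A maximal disjoint family of non-empty $\kappa$-resolvable subspaces has dense union. For each
$\xi < \kappa$ take the union of the $\xi$th dense sets of its members.
\end{proof}

The following routine facts will often be applied without mention.

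\begin{fact}\label{fa:basic}
Let $X$ be any space.
\begin{enumerate}[(1)]
\item If $A$ is a somewhere dense subset of the open set $G$ then $A \cap W$ is dense in $W$ for some
$W \in \tau^+(G)$, namely for $W = G \cap \inte \overline{A}$.
\item If $\mc W \subs \tau^+(X)$ is disjoint, $\bigcup \mc W$ is dense, and $A \cap W$ is meager for
all $W \in \mc W$, then $A$ is meager.
\item If $Z$ is a dense subspace of $\overline{U}$ for some $U \in \tau^+(X)$ then $Z$ is crowded,
$\cel(Z) \le \cel(X)$, and a subset of $Z$ is nowhere dense in $Z$ iff it is nowhere dense in $X$.
If $X$ is $\pi$-regular then so is $Z$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{pr:limit}
Let $X$ be countably compact, and for $n < \omega$ let $U_n$ be open with
$\overline{U_{n+1}} \subs U_n$ and $x_n \in U_n$. Then $\bigcap_{n<\omega} U_n$ meets
$\overline{\{x_n : n < \omega\}}$. In particular, every $\pi$-regular countably compact space is Baire.
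\end{proposition}

\begin{proof}
The closed sets $\overline{\{x_m : m > n\}} \subs U_n$ are non-empty and decreasing, so they have a
common point. For the second statement, choose $U_{n+1}$ disjoint from the $n$th given nowhere dense
set.
\end{proof}

\section{Thin sets and stationary colorings}\label{sc:color}

In this section we prove the coloring theorem on which the rest of the paper depends. The model case
is that of a space $X$ whose cardinality is regular and whose smaller subsets are all nowhere dense.
Well-order $X$ in type $|X|$ and assign to each point the length of the shortest initial segment that
has it in its closure. We shall see that on each non-empty open set this function takes all values
of countable cofinality from some club. For singular $|X|$ we have to handle many well-ordered sets at
once, and the next definition provides the setting for this.

\begin{definition}
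A \textbf{block system} in $X$ is a disjoint family $\mc Q$ of infinite subsets of $X$, called blocks,
such that
\[
\cf |Q| > |\mc Q| + \omega \quad \text{for all } Q \in \mc Q.
\]
A set $A \subs \bigcup \mc Q$ is \textbf{$\mc Q$-thin}, or just thin, if $|A \cap Q| < |Q|$ for all
$Q \in \mc Q$.
\end{definition}

Subsets of thin sets are thin, and so are unions of at most $|\mc Q| + \omega$ thin sets.

The proof below borrows two classical devices. One is the construction of a dense $G_\delta$ set from
a strategy in the Banach--Mazur game \cite{Ox}; similar trees of open sets appear in \cite{JSSz3} and
\cite{JSSz4}. The other is closing off under a function on finite sequences of ordinals in order to
meet a stationary set, as in \cite{FK}. The additional difficulty here is that the closures of
different blocks may overlap.

\begin{theorem}\label{tm:color}
Let $X$ be $\pi$-regular and countably compact, $G \in \tau^+(X)$, and $\kappa \ge \omega$. Assume
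that $\mc Q$ is a block system in $X$ such that
\begin{enumerate}[(a)]
\item $A \cap G$ is nowhere dense for every thin set $A$;
\item $U \cap \bigcup \mc Q$ is non-meager for every $U \in \tau^+(G)$;
\item $\bigcup \{Q \in \mc Q : \cf|Q| \le \xi\}$ is nowhere dense for every ordinal $\xi < \kappa$.
\end{enumerate}
Then $G$ is $\kappa$-resolvable.
\end{theorem}

\begin{proof}
For $U, V \in \tau^+(G)$ and a thin set $A$ let us write
\[
V \prec_A U \quad \text{iff} \quad \overline{V} \subs U \text{ and } V \cap A = \empt.
\]
By (a) and $\pi$-regularity, every non-empty open subset of $U$ includes some $V \prec_A U$.

For each block $Q$ we define a decreasing transfinite sequence of subfamilies of $\tau^+(G)$ by
\begin{align*}
\mc W^Q_0 &= \{U \in \tau^+(G) : U \cap Q \ne \empt\},\\
\mc W^Q_{\gamma+1} &= \{U \in \mc W^Q_\gamma : \text{for every thin $A$ there is }
V \in \mc W^Q_\gamma \text{ with } V \prec_A U\},
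\end{align*}
taking intersections at limit stages. We say that $Q$ is \textbf{persistent} in $U$ if
$U \in \mc W^Q_\gamma$ for all $\gamma$. The sequence is eventually constant, hence
\begin{equation}\label{eq:persist}
\text{if $Q$ is persistent in $U$ and $A$ is thin then $Q$ is persistent in some $V \prec_A U$.}
\end{equation}

If $Q$ is not persistent in $U$, let $r_Q(U)$ be the least $\gamma$ with $U \notin \mc W^Q_\gamma$.
If in addition $U$ meets $Q$ then $r_Q(U)$ is a successor ordinal. In this case we can fix a thin set
$A(Q,U)$ such that for every $V \prec_{A(Q,U)} U$ the block $Q$ is not persistent in $V$ and
$r_Q(V) < r_Q(U)$. Let $A(U)$ be the union of all the sets $A(Q,U)$ that have been defined. There are
at most $|\mc Q|$ of them, so $A(U)$ is thin.

Call a sequence $\langle U_n : n < \omega \rangle$ in $\tau^+(G)$ \textbf{good} if
$U_{n+1} \prec_{A(U_n)} U_n$ for all $n$. For every good sequence we have:
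\begin{equation}\label{eq:avoid}
\text{if $Q$ is not persistent in $U_0$ then } \overline{Q} \cap \bigcap_{n<\omega} U_n = \empt.
\end{equation}
Indeed, the ordinals $r_Q(U_n)$ strictly decrease as long as $U_n$ meets $Q$. So some $U_n$ is
disjoint from $Q$, and hence from $\overline{Q}$.

\begin{claim}\label{cl:persist}
For every $U \in \tau^+(G)$ some block is persistent in $U$.
\end{claim}

Put $\mc C_0 = \{U\}$. To obtain $\mc C_{n+1}$, replace each $W \in \mc C_n$ by a maximal disjoint
family of sets $V \prec_{A(W)} W$. Then $\mc C_n$ is disjoint and $\bigcup \mc C_n$ is dense open in
$U$. So, for $H = \bigcap_{n<\omega} \bigcup \mc C_n$, the set $U \setm H$ is meager. By (b) there are
a block $Q$ and a point $x \in H \cap Q$. The members of the families $\mc C_n$ that contain $x$ form
a good sequence starting with $U$. By \eqref{eq:avoid}, $Q$ is persistent in $U$. This proves the
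claim.

\smallskip

Now we define the coloring. Fix a well-ordering of $\mc Q$. For each block $Q$ put $\mu_Q = \cf|Q|$
and write $Q$ as the union of an increasing sequence $\langle Q_\alpha : \alpha < \mu_Q \rangle$ of
sets of size less than $|Q|$. By Solovay's theorem there is $s_Q : \mu_Q \to \mu_Q$ such that
\[
S(Q,\xi) = \{\alpha < \mu_Q : \cf \alpha = \omega \text{ and } s_Q(\alpha) = \xi\}
\]
is stationary in $\mu_Q$ for every $\xi < \mu_Q$. Given $x \in G$, take the first block $Q$ with
$x \in \overline{Q}$, then the least $\alpha < \mu_Q$ with $x \in \overline{Q_\alpha}$, and put
$h(x) = s_Q(\alpha)$. If there is no such $Q$ or no such $\alpha$ then put $h(x) = 0$.

It suffices to show that for every $\xi < \kappa$ and $U \in \tau^+(G)$ there is $x \in U$ with
$h(x) = \xi$. By (c), after shrinking $U$ we may assume that $\mu_Q > \xi$ for all blocks $Q$ that meet
$U$. By Claim \ref{cl:persist} there is a first block $Q$ that is persistent in $U$. It meets $U$, so
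$\xi < \mu_Q$.

Using \eqref{eq:persist} we choose, for all finite sequences $t$ of ordinals below $\mu_Q$, open sets
$U_t$ in which $Q$ is persistent, so that $U_\empt = U$ and
\[
U_{t^\frown \beta} \prec_{A(U_t) \cup Q_\beta} U_t \quad \text{for all } \beta < \mu_Q.
\]
Pick $x_t \in U_t \cap Q$ and an ordinal $g(t) < \mu_Q$ with $x_t \in Q_{g(t)}$. Since $\mu_Q$ is regular
and uncountable, the ordinals $\alpha < \mu_Q$ with $g[\alpha^{<\omega}] \subs \alpha$ form a club. Take
such an $\alpha$ in $S(Q,\xi)$, fix an increasing sequence $\langle \alpha_n : n < \omega\rangle$
cofinal in $\alpha$, and put $t_n = \langle \alpha_i : i < n \rangle$. By Proposition \ref{pr:limit}
there is a point
\[
x \in \bigcap_{n<\omega} U_{t_n} \cap \overline{\{x_{t_n} : n < \omega\}}.
\]

All the points $x_{t_n}$ belong to $Q_\alpha$, so $x \in \overline{Q_\alpha}$. The sequence
$\langle U_{t_n} : n < \omega\rangle$ is good and no block preceding $Q$ is persistent in $U$. Hence, by
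\eqref{eq:avoid}, $Q$ is the first block whose closure contains $x$. Finally, the neighborhood
$U_{t_{n+1}}$ of $x$ misses $Q_{\alpha_n}$, so $x \notin \overline{Q_\beta}$ for all $\beta < \alpha$.
Therefore $x \in U$ and $h(x) = s_Q(\alpha) = \xi$.
\end{proof}

\section{Gradings, shrinking, and cellularity}\label{sc:shrink}

Here we treat spaces in which all small sets are nowhere dense. We shall not exhibit a block system
satisfying the assumptions of Theorem \ref{tm:color}. Instead we show that if resolvability fails,
then all blocks of a suitable system can be made smaller at the cost of a meager set. Repeating this
$\omega$ times will lead to a contradiction.

We need to paste together thin sets chosen in the members of a large disjoint family of open sets.
The following notion makes this possible.

\begin{definition}
A \textbf{$\kappa$-grading} of $X$ is a function $\ell$ on $X$, with infinite cardinals as values, such
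that
\[
N_\xi = \{x \in X : \ell(x) \le \xi\}
\]
is nowhere dense for every ordinal $\xi < \kappa$. If $\ell$ is constant on a non-empty set $P$ then
$\ell(P)$ denotes its value there. A block system $\mc Q$ is \textbf{adapted} to $\ell$ if $\ell$ is
constant on each $Q \in \mc Q$ and $\ell(Q) < \cf|Q|$.
\end{definition}

The first claim in the next proof adapts to thin sets the successive removal of small dense sets that
was used in \cite[Section 2]{JSSz1}.

\begin{lemma}\label{lm:shrink}
Let $X$ be $\pi$-regular and countably compact with $\cel(X) \le \kappa$, and assume that no member of
$\tau^+(X)$ is $\kappa$-resolvable. If $\mc Q$ is a block system adapted to a $\kappa$-grading $\ell$ of
$X$ then there is a thin set $Y$ such that $\bigcup \mc Q \setm Y$ is meager.
\end{lemma}

\begin{proof}
A block $Q$ is included in $N_\xi$ unless $\xi < \ell(Q)$, and $\ell(Q) < \cf|Q|$. Consequently,
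\begin{equation}\label{eq:diag}
\text{if $A_\xi$ is thin for each $\xi < \kappa$ then }
\bigcup_{\xi<\kappa} (A_\xi \setm N_\xi) \text{ is thin.}
\end{equation}

\begin{claim}\label{cl:nwd}
For every $U \in \tau^+(X)$ there are $G \in \tau^+(U)$ and a thin set $B$ such that all thin subsets of
$G \setm B$ are nowhere dense.
\end{claim}

Suppose that this fails for $U$. We first show that for every thin $B$ there is a thin set
$D \subs U \setm B$ that is dense in $U$. Take a maximal disjoint family
$\{W_\xi : \xi < \delta\} \subs \tau^+(U)$ such that each $W_\xi$ has a thin dense subset $A_\xi$ disjoint
from $B$. As $\cel(X) \le \kappa$, we can index it so that $\delta \le \kappa$. Its union is dense in $U$ by
our assumption and Fact \ref{fa:basic}(1). The sets $N_\xi$ are nowhere dense, so
$D = \bigcup_{\xi<\delta}(A_\xi \setm N_\xi)$ is dense in $U$, and $D$ is thin by \eqref{eq:diag}.

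We can now choose, by recursion on $\xi < \kappa$, pairwise disjoint thin sets
$D_\xi \subs U \setm N_\xi$ that are dense in $U$. Indeed, at stage $\xi$ the set
$B = \bigcup_{\eta<\xi} D_\eta$ is thin by \eqref{eq:diag}, so we take $D$ as above and put
$D_\xi = D \setm N_\xi$. Thus $U$ is $\kappa$-resolvable, a contradiction.

\begin{claim}\label{cl:meager}
For every $U \in \tau^+(X)$ there are $W \in \tau^+(U)$ and a thin set $B$ such that
$(W \cap \bigcup \mc Q) \setm B$ is meager.
\end{claim}

Take $G$ and $B$ from Claim \ref{cl:nwd}. As $|Q \setm B| = |Q|$ for every block $Q$, the family
$\mc Q' = \{Q \setm B : Q \in \mc Q\}$ is a block system. Every $\mc Q'$-thin set is $\mc Q$-thin and
disjoint from $B$, so $G$ and $\mc Q'$ satisfy condition (a) of Theorem \ref{tm:color}. They satisfy
(c) because $\cf|Q| \le \xi$ implies $Q \subs N_\xi$. Since $G$ is not $\kappa$-resolvable, (b) must fail,
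and this gives the required $W$.

\smallskip

By Claim \ref{cl:meager} there are $\delta \le \kappa$, a disjoint family
$\{W_\xi : \xi < \delta\} \subs \tau^+(X)$ with dense union, and thin sets $B_\xi$ such that each
$(W_\xi \cap \bigcup \mc Q) \setm B_\xi$ is meager. The set $Y = \bigcup_{\xi<\delta}(B_\xi \setm N_\xi)$ is
thin by \eqref{eq:diag}. As $B_\xi \setm Y \subs N_\xi$, the set $\bigcup \mc Q \setm Y$ meets every $W_\xi$
in a meager set. By Fact \ref{fa:basic}(2) it is meager.
\end{proof}

Next we iterate Lemma \ref{lm:shrink}. After shrinking, the size of a block may have small cofinality.
When that happens we cut the block into a few smaller pieces and continue with these.

\begin{lemma}\label{lm:descent}
Let $X$ and $\kappa$ be as in Lemma \ref{lm:shrink}, and let $\ell : X \to C$ be a $\kappa$-grading, where
$C$ is a set of infinite cardinals with $|C| \le \min C$. Assume that for each $\mu \in C$ all subsets of
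$X$ of size at most $\mu$ are nowhere dense. Then there are meager sets $M_\mu$ for $\mu \in C$ such that
\begin{equation}\label{eq:cover}
\forall x \in X \ \ \exists \eta < \ell(x) \ \ \forall \mu \in C \ \
\big(\eta < \mu \le \ell(x) \ \Rightarrow \ x \in M_\mu\big).
\end{equation}
\end{lemma}

\begin{proof}
We define successively finer partitions $\mc P_n$ of $X$ into non-empty sets such that $\ell$ is
constant on each member of $\mc P_n$ and
\begin{equation}\label{eq:few}
|\{P \in \mc P_n : \ell(P) = \nu\}| \le \nu \quad \text{for all } \nu \in C.
\end{equation}
Let $\mc P_0$ consist of the non-empty fibers of $\ell$.

Assume that $\mc P_n$ is given. By \eqref{eq:few} we can assign to each $P \in \mc P_n$ an ordinal
$e_n(P) < \ell(P)$ so that $P \mapsto \langle \ell(P), e_n(P) \rangle$ is one-to-one. For $\mu \in C$ put
\[
\mc P_{n,\mu} = \{P \in \mc P_n : e_n(P) < \mu \le \ell(P)\}.
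\]
Then $|\mc P_{n,\mu}| \le |C| \cdot \mu = \mu$. In particular, the union $S_{n,\mu}$ of the one-element
members of $\mc P_{n,\mu}$ is nowhere dense.

Call $P \in \mc P_n$ \textbf{large} if it is infinite and $\cf|P| > \ell(P)$. Let $\mc Q_{n,\mu}$ be the
family of the large members of $\mc P_{n,\mu}$. Each $P \in \mc Q_{n,\mu}$ satisfies
\[
\cf|P| > \ell(P) \ge \mu \ge |\mc Q_{n,\mu}| + \omega,
\]
so $\mc Q_{n,\mu}$ is a (possibly empty) block system adapted to $\ell$. By Lemma \ref{lm:shrink} there
is a $\mc Q_{n,\mu}$-thin set $Y_{n,\mu}$ such that $\bigcup \mc Q_{n,\mu} \setm Y_{n,\mu}$ is meager. Put
$Y_n = \bigcup_{\mu \in C} Y_{n,\mu}$. If $P$ is large then $|P \cap Y_{n,\mu}| < |P|$ for all $\mu \in C$,
this intersection being empty when $P \notin \mc Q_{n,\mu}$. As $|C| < \cf|P|$, it follows that
$|P \cap Y_n| < |P|$.

We obtain $\mc P_{n+1}$ by treating each $P \in \mc P_n$ as follows, discarding empty pieces.
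\begin{enumerate}[(i)]
\item If $|P| = 1$ then $P$ is kept.
\item If $P$ is large then it is replaced by $P \cap Y_n$ and $P \setm Y_n$.
\item Otherwise $1 < |P| < \omega$, or $P$ is infinite with $\cf|P| \le \ell(P)$. Then $P$ is partitioned
into at most $\ell(P)$ sets, each of size less than $|P|$.
\end{enumerate}
This preserves \eqref{eq:few}, so the recursion goes through. For $\mu \in C$ we define the meager set
\[
M_\mu = \bigcup_{n<\omega} \Big( S_{n,\mu} \cup \big(\textstyle\bigcup \mc Q_{n,\mu} \setm Y_{n,\mu}\big) \Big).
\]

To check \eqref{eq:cover}, fix $x \in X$ and let $P_n$ be the member of $\mc P_n$ containing $x$. The
cardinals $|P_n|$ cannot decrease forever, so $|P_{n+1}| = |P_n|$ for some $n$. For this $n$, either
$P_n = \{x\}$, or $P_n$ is large and $x \notin Y_n$. Put $\eta = e_n(P_n)$. If $\mu \in C$ and
$\eta < \mu \le \ell(x)$ then $P_n \in \mc P_{n,\mu}$, and so in both cases $x \in M_\mu$.
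\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{tm:key}
Let $X$ be $\pi$-regular and countably compact, and let $\kappa \ge \omega$. Assume that one of the
following holds:
\begin{enumerate}[(1)]
\item $\cel(X) \le \kappa$ and all subsets of $X$ of size at most $\kappa$ are nowhere dense;
\item $|X| = \kappa$ and all subsets of $X$ of size less than $\kappa$ are nowhere dense.
\end{enumerate}
Then some member of $\tau^+(X)$ is $\kappa$-resolvable.
\end{theorem}

\begin{proof}
Suppose that no member of $\tau^+(X)$ is $\kappa$-resolvable. Note that $\cel(X) \le \kappa$ in both cases.

In case (1) the constant function with value $\kappa$ is a $\kappa$-grading, so Lemma \ref{lm:descent}
applies with $C = \{\kappa\}$. Then \eqref{eq:cover} says that $X = M_\kappa$ is meager, although $X$ is
Baire.

In case (2) we have $\cf \kappa > \omega$, again because $X$ is Baire. If $\kappa$ is regular then Theorem
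\ref{tm:color}, applied to $G = X$ and $\mc Q = \{X\}$, shows that $X$ is $\kappa$-resolvable, a
contradiction.

So let $\kappa$ be singular. Fix a set $C$ of cardinals that is closed and unbounded in $\kappa$, with
$|C| = \cf \kappa \le \min C$. Enumerate $X = \{z_\alpha : \alpha < \kappa\}$ and define
\[
F_\mu = \overline{\{z_\alpha : \alpha < \mu\}} \quad (\mu \in C), \qquad
\ell(x) = \min\{\mu \in C : x \in F_\mu\} \quad (x \in X).
\]
The sets $F_\mu$ are nowhere dense and increase with $\mu$, so $\ell$ is a $\kappa$-grading. Take the
meager sets $M_\mu$ given by Lemma \ref{lm:descent} and write $M_\mu = \bigcup_{k<\omega} M_{\mu,k}$ with
each $M_{\mu,k}$ nowhere dense.

Starting with $U_0 = X$ we define sets $U_n \in \tau^+(X)$, points $x_n$, and strictly increasing
cardinals $\mu_n \in C$. Given $U_n$, pick $x_n \in U_n$ and choose $\mu_n$ above all earlier $\mu_i$ so
that $x_n \in F_{\mu_n}$. Then choose $U_{n+1}$ with
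\[
\overline{U_{n+1}} \subs U_n \setm \Big(F_{\mu_n} \cup \bigcup_{i,k \le n} M_{\mu_i,k}\Big).
\]
By Proposition \ref{pr:limit} there is $x \in \bigcap_{n<\omega} U_n$ in the closure of
$\{x_n : n < \omega\}$. As $\cf \kappa > \omega$, the cardinal $\mu = \sup_n \mu_n$ belongs to $C$. We have
$x \in F_\mu$ and $x \notin F_{\mu_n}$ for all $n$, hence $\ell(x) = \mu$. By \eqref{eq:cover}, then,
$x \in M_{\mu_n}$ for all large $n$. But by construction $x$ belongs to none of these sets.
\end{proof}

It is enough to have the smallness assumption on a somewhere dense subset.

\begin{corollary}\label{co:key}
Let $X$ be $\pi$-regular and countably compact, $P \subs X$ somewhere dense, and $\kappa \ge \omega$.
Assume that one of the following holds:
\begin{enumerate}[(1)]
\item $\cel(X) \le \kappa$ and all subsets of $P$ of size at most $\kappa$ are nowhere dense;
\item $|X| = \kappa > \omega$ and all subsets of $P$ of size less than $\kappa$ are nowhere dense.
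\end{enumerate}
Then $X$ has a non-empty $\kappa$-resolvable subspace.
\end{corollary}

\begin{proof}
We may assume that $P$ is a dense subset of some $U \in \tau^+(X)$. Put
\[
Z = \bigcup \{\overline{A} : A \subs P \text{ is countable}\}.
\]
Each countable subset of $Z$ lies in a subset of $Z$ that is closed in $X$, so $Z$ is countably compact.
Also, $Z$ is dense in $\overline{U}$, so Fact \ref{fa:basic}(3) applies to it. Every $S \subs Z$ is included
in the closure of a subset of $P$ of size at most $|S| + \omega$. Hence the assumption on the subsets of
$P$ holds for the subsets of $Z$ as well. In case (2) this also implies $|Z| = \kappa$. Now apply Theorem
\ref{tm:key} to $Z$.
\end{proof}

\section{Small somewhere dense sets}\label{sc:small}

We turn to the opposite situation, where no compactness assumption is needed.

\begin{definition}
A space is \textbf{$\lambda$-reducible} if each of its somewhere dense subsets has a somewhere dense
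subset of size less than $\lambda$.
\end{definition}

The first lemma is essentially contained in \cite[Section 2]{JSSz1}. We include its short proof.

\begin{lemma}\label{lm:reg}
If $\lambda$ is regular, $X$ is $\lambda$-reducible, and $\cel(X) < \lambda \le \Delta(X)$, then $X$ is
$\lambda$-resolvable.
\end{lemma}

\begin{proof}
Let $D$ be dense in $X$. Take a maximal disjoint family of sets $W \in \tau^+(X)$ having a dense subset
$E_W \subs D$ with $|E_W| < \lambda$. Its union is dense and it has fewer than $\lambda$ members. So the
union of the sets $E_W$ is a subset of $D$ of size less than $\lambda$ that is dense in $X$.

Since $\lambda \le \Delta(X)$, the complement of any set of size less than $\lambda$ is dense. Hence we can
choose by recursion $\lambda$ pairwise disjoint dense sets, each of size less than $\lambda$.
\end{proof}

For singular $\lambda$ this recursion may use up the space in $\cf \lambda$ steps, and we need the
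following substitute. A related result in \cite[Section 2]{JSSz1} assumes that all disjoint families of
open sets have size less than $\cf \lambda$, which would not suffice here.

\begin{lemma}\label{lm:sing}
Let $\lambda$ be singular and $X$ be $\lambda$-reducible with $\cel(X) < \lambda$. If $X$ is
$\nu$-resolvable for all $\nu < \lambda$ then $X$ is $\lambda$-resolvable.
\end{lemma}

\begin{proof}
A \textbf{patch} is a triple $p = \langle W_p, R_p, \nu_p \rangle$ where $W_p \in \tau^+(X)$, $\nu_p$ is an
infinite cardinal, and $R_p$ is a $\nu_p$-resolvable dense subspace of $W_p$ with $|R_p| < \lambda$. Note
that $\nu_p \le |R_p|$.

\begin{claim}\label{cl:patch}
If $V \in \tau^+(X)$, $S \subs X$, $|S| < \lambda$, and $\mu < \lambda$, then there is a patch $p$ with
$W_p \subs V$, $R_p \cap S = \empt$, and $\nu_p > \mu$.
\end{claim}

Fix a regular $\nu < \lambda$ greater than $\mu$, $|S|$, $\cel(X)$ and $\cf \lambda$. There are pairwise
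disjoint dense sets $D_\xi$ for $\xi < \nu$. At most $|S|$ of them meet $S$, so we may assume that none
does. Applying $\lambda$-reducibility to $D_\xi \cap V$ we get $O_\xi \in \tau^+(V)$ and a dense subset
$E_\xi$ of $O_\xi$ with $E_\xi \subs D_\xi$ and $|E_\xi| < \lambda$. Since $\nu$ is regular and
$\nu > \cf \lambda$, by passing to $\nu$ of the indices we may also assume that
$\sup_{\xi<\nu}|E_\xi| < \lambda$.

Put $G_\xi = \bigcup\{O_\eta : \xi \le \eta < \nu\}$. As $\cel(X) < \nu$, the decreasing sequence of regular
closed sets $\overline{G_\xi}$ is constant from some $\xi_0$ on. Moreover, for each $\xi$ there are at most
$\cel(X)$ indices $\eta \ge \xi$ such that the union of the corresponding sets $O_\eta$ is dense in $G_\xi$.
So we can choose by recursion $\nu$ pairwise disjoint bounded intervals $I \subs [\xi_0,\nu)$ for which
$\bigcup_{\eta \in I} O_\eta$ is dense in $G_{\xi_0}$. The corresponding sets $\bigcup_{\eta \in I} E_\eta$
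are pairwise disjoint and dense in $G_{\xi_0}$. Thus
$p = \langle G_{\xi_0}, \bigcup_{\eta \ge \xi_0} E_\eta, \nu \rangle$ is as claimed.

\smallskip

Call two patches $p$ and $q$ \textbf{compatible} if either $W_p \cap W_q = \empt$, or
\[
R_p \cap R_q = \empt \quad \text{and} \quad \big(\,|R_p| < \nu_q \ \text{ or } \ |R_q| < \nu_p\,\big).
\]
By Zorn's lemma there is a maximal family $\mc R$ of pairwise compatible patches. For
$V \in \tau^+(X)$ put $\mc R(V) = \{p \in \mc R : W_p \cap V \ne \empt\}$.

\begin{claim}\label{cl:unbdd}
For every $V \in \tau^+(X)$ the cardinals $\nu_p$ with $p \in \mc R(V)$ are unbounded in $\lambda$.
\end{claim}

Suppose that they are all at most $\mu$, where $\omega \le \mu < \lambda$. We first arrange that the sizes
$|R_p|$ are bounded too. If some $q \in \mc R(V)$ has $|R_q| > \mu$ then replace $V$ by $V \cap W_q$.
Every $p \ne q$ in the new $\mc R(V)$ has $W_p \cap W_q \ne \empt$ and $\nu_p \le \mu < |R_q|$, so by
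compatibility $|R_p| < \nu_q \le \mu$. Hence in any case there is a cardinal $\mu'$ with
$\mu \le \mu' < \lambda$ and $|R_p| \le \mu'$ for all $p \in \mc R(V)$.

Distinct $p, q \in \mc R$ with $\nu_p = \nu_q$ have $W_p \cap W_q = \empt$, so
$|\mc R(V)| \le \mu \cdot \cel(X)$. Therefore $S = \bigcup\{R_p : p \in \mc R(V)\}$ has size less than
$\lambda$. Claim \ref{cl:patch}, applied to $V$, $S$ and $\mu'$, gives a patch that is not in $\mc R$ and is
compatible with all members of $\mc R$. This contradicts maximality and proves the claim.

\smallskip

The sets $R_p$ for $p \in \mc R$ are pairwise disjoint. Fix pairwise disjoint dense subsets $R_{p,\xi}$ of
$R_p$ for $\xi < \nu_p$. Then the sets
\[
\bigcup\{R_{p,\xi} : p \in \mc R \text{ and } \xi < \nu_p\} \qquad (\xi < \lambda)
\]
are pairwise disjoint, and they are dense in $X$ by Claim \ref{cl:unbdd}.
\end{proof}

\section{Maximal resolvability}\label{sc:main}

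The two previous sections together give Theorem A, in its $\pi$-regular form.

\begin{theorem}\label{tm:main}
Every $\pi$-regular countably compact space $X$ is maximally resolvable.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:elkin} it suffices to find a non-empty $\Delta(X)$-resolvable subspace in each
$U \in \tau^+(X)$. Among the non-empty regular closed sets included in $U$ choose one, say $Y$, of least
cardinality. Then $Y$ is $\pi$-regular and countably compact. Each non-empty relatively open subset of
$Y$ includes a non-empty regular closed subset of $X$, so $|Y| = \Delta(Y) \ge \Delta(X)$.

Thus we may assume that $|X| = \Delta(X) = \lambda$, and we only have to find a non-empty
$\lambda$-resolvable subspace of $X$. As $X$ is Baire and its points are nowhere dense,
$\lambda > \omega$.

If $X$ is not $\lambda$-reducible then we are done by Corollary \ref{co:key}(2). So assume that it is. Then
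$X$ has a somewhere dense set of size less than $\lambda$, and hence a non-empty regular closed subset of
cellularity less than $\lambda$. This subspace inherits all our assumptions on $X$, so we may assume that
$\cel(X) < \lambda$. If $\lambda$ is regular then Lemma \ref{lm:reg} completes the proof.

Let $\lambda$ be singular. By Lemma \ref{lm:sing} it is enough to show that $X$ is $\nu$-resolvable whenever
$\cel(X) \le \nu < \lambda$. By Proposition \ref{pr:elkin} and $\pi$-regularity, for this we need a non-empty
$\nu$-resolvable subspace in each non-empty regular closed set $Z \subs X$. Note that
\[
\cel(Z) \le \nu < \nu^+ < \lambda = \Delta(Z).
\]
If $Z$ is $\nu^+$-reducible then it is even $\nu^+$-resolvable by Lemma \ref{lm:reg}. Otherwise $Z$ has a
somewhere dense subset all of whose subsets of size at most $\nu$ are nowhere dense, and Corollary
\ref{co:key}(1) provides the required subspace.
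\end{proof}

Theorem B follows at once. Recall that our spaces are crowded.

\begin{corollary}\label{co:c}
Every $\pi$-regular countably compact space $X$ is $\mathfrak{c}$-resolvable.
\end{corollary}

\begin{proof}
By Theorem \ref{tm:main} we only need the well-known inequality $\Delta(X) \ge \mathfrak{c}$. Given
$U \in \tau^+(X)$, choose $U_s \in \tau^+(U)$ for $s \in 2^{<\omega}$ so that $U_{s^\frown 0}$ and
$U_{s^\frown 1}$ are disjoint and have their closures in $U_s$. By Proposition \ref{pr:limit} the
intersections along the $\mathfrak{c}$ branches are non-empty, and they are pairwise disjoint.
\end{proof}

Countable compactness is needed only locally.

\begin{corollary}
If $X$ is $\pi$-regular and the points having a countably compact neighborhood are dense in $X$ then
$X$ is maximally resolvable.
\end{corollary}

\begin{proof}
Every $U \in \tau^+(X)$ includes a non-empty countably compact regular closed set $Y$, and
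$\Delta(Y) \ge \Delta(X)$. Apply Theorem \ref{tm:main} and Proposition \ref{pr:elkin}.
\end{proof}

Known examples limit how far the assumptions of Theorem \ref{tm:main} can be relaxed. There are
countably compact Hausdorff spaces, and even Urysohn ones, that are not $2$-resolvable. They are due to
Malykhin and to Pavlov, see \cite[Section 3]{JSSz1}. Also, if $2^{\mathfrak{c}} = 2^{\mathfrak{c}^+}$ then
by Lipin \cite{L2} there is a Tychonov space $X$ with $\Delta(X) = \mathfrak{c}^+$ that is not
$\mathfrak{c}^+$-resolvable, although it has a dense countably compact subspace and so is pseudocompact.

The last example is no obstacle to extending Corollary \ref{co:c} to the feebly compact spaces
considered in \cite{JSSz3}. Our proof does not cover them, because Theorem \ref{tm:color} needs
accumulation points of sequences of points, while feeble compactness supplies them only for sequences
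of open sets.

\begin{problem}
Is it provable in ZFC that all $\pi$-regular feebly compact spaces are $\mathfrak{c}$-resolvable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ce} Ceder J G, On maximally resolvable spaces, Fund. Math. 55 (1964), 87--93.

\bibitem{CG} Comfort W W and Garc\'{\i}a-Ferreira S, Resolvability: a selective survey and some new
results, Topology Appl. 74 (1996), 149--167.

\bibitem{FK} Fleissner W G and Kunen K, Barely Baire spaces, Fund. Math. 101 (1978), 229--240.

\bibitem{H} Hewitt E, A problem of set-theoretic topology, Duke Math. J. 10 (1943), 309--333.

\bibitem{Je} Jech T, Set Theory, third millennium edition, Springer, Berlin, 2003.

\bibitem{JvM} Juh\'asz I and van Mill J, Nowhere constant families of maps and resolvability,
Canad. Math. Bull. 67 (2024), no. 3, 701--705.

\bibitem{JSSz1} Juh\'asz I, Soukup L and Szentmikl\'ossy Z, Resolvability of spaces having small spread
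or extent, Topology Appl. 154 (2007), no. 1, 144--154; arXiv:math/0609091.

\bibitem{JSSz3} Juh\'asz I, Soukup L and Szentmikl\'ossy Z, Coloring Cantor sets and resolvability of
pseudocompact spaces, Comment. Math. Univ. Carolin. 59 (2018), no. 4, 523--529.

\bibitem{JSSz4} Juh\'asz I, Soukup L and Szentmikl\'ossy Z, Spaces of small cellularity have nowhere
constant continuous images of small weight, arXiv:1903.08532 (2019).

\bibitem{L1} Lipin A E, Resolvability and complete accumulation points, arXiv:2301.12748 (2023).

\bibitem{L2} Lipin A E, On resolvability, connectedness and pseudocompactness, arXiv:2308.01259 (2023).

\bibitem{vM} van Mill J, Every crowded pseudocompact ccc space is resolvable, Topology Appl. 213 (2016),
127--134.

\bibitem{Ox} Oxtoby J C, The Banach--Mazur game and Banach category theorem, Contributions to the Theory
of Games III, Ann. of Math. Stud. 39, Princeton, 1957, 159--163.

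\bibitem{Py} Pytkeev E G, Resolvability of countably compact regular spaces, Proc. Steklov Inst. Math.
(2002), suppl. 2, S152--S154.

\end{thebibliography}
\end{document}
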